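# Linear programming in the bit model by one recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghadiri, Peng and Vempala proved that the Cohen–Lee–Song running time for linear programming can be achieved in the bit model, up to a logarithmic precision factor. We give a short, self-contained proof. One binary recursion replaces the potential function, the update-selection rule and the backward-stability theory of inverse maintenance. The resulting bound is also stronger: it is nearly linear in the number of bits, and it involves neither the condition number nor the inner radius.

## 1. Introduction

Consider the linear program
$$\mathrm{OPT}=\min\{c^\top x:\ A^\top x=b,\ x\ge0\},\qquad A\in\mathbb R^{n\times d},\quad d\le n .$$
An *$\varepsilon$-solution* is a vector $\hat x\ge0$ with $c^\top\hat x\le \mathrm{OPT}+\varepsilon$ and $\|A^\top\hat x-b\|\le\varepsilon$. Here $0<\varepsilon<1$, and $\|\cdot\|$ is the Euclidean or operator norm. An *$\ell$-bit number* is a multiple of $2^{-\ell}$ of magnitude at most $2^\ell$.

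Let $\omega(a)$ be the exponent of multiplying an $n\times n^a$ matrix by an $n^a\times n$ matrix. Put $\omega=\omega(1)$, $\alpha=\max\{a:\omega(a)=2\}$, and
$$\rho=\max\{\omega,\ 5/2-\alpha/2,\ 13/6\}.$$
As in [GPV23], we omit the $o(1)$ in matrix multiplication exponents. The notation $\tilde O$ hides factors polylogarithmic in $n$ and in the bit length. Logarithms in running times are read as at least $1$.

The main linear programming result of Ghadiri, Peng and Vempala is the following.

**Theorem 1** ([GPV23, Theorem 1.2, "Robust IPM"]). *Let $A$ have full column rank and condition number at most $\kappa$, and let $A,b,c$ have $\log_2\kappa$-bit entries. Suppose that some feasible point has all coordinates at least $r>0$, and that all feasible points have norm at most $R$. Given these parameters, an $\varepsilon$-solution can be computed in*
$$\tilde O\Big(n^\rho\,\log\frac{\kappa R}{\varepsilon r}\,\log\frac{R}{\varepsilon r}\Big)$$
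*bit operations.*

### Previous work

Cohen, Lee and Song [CLS19] obtained the exponent $\rho$ in exact arithmetic. Van den Brand derandomized their algorithm [B20] and simplified its data structure [B21]. Lee and Vempala [LV21] gave a short exposition. In exact arithmetic, $13/6$ has been lowered to $2+1/18$ [JSWZ21]. Song and Zhang [SZ26] also cite a 2026 manuscript of Song on linear programming in matrix multiplication time, which we have not seen. We do not try to improve the exponent.

The simplest proof of Theorem 1 that we know combines [LV21] with [GPV23]. It has five parts:

1. a two-phase initialization, with a condition number bound for the modified program;
2. a robust path-following analysis using a $\cosh$ potential;
3. a rule that selects which coordinates to update;
4. a backward-stability theorem for the Woodbury identity, and a data structure built on it;
5. a bound on the infeasibility accumulated through rounding.

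Later work extends or revisits part 4 [ABGZ24, MBGD25].

### What is new

We derive Theorem 1 from two stronger statements, which to our knowledge are new.

**Theorem 2.** *Let $A,b,c$ have $\ell$-bit entries. Given $R\ge1$ such that some optimal solution lies in $[0,R]^n$, an $\varepsilon$-solution can be computed deterministically in $\tilde O\big(n^\rho(\ell+\log(R/\varepsilon))\big)$ bit operations.*

**Theorem 3.** *Let $f(u)=\frac12u^\top Qu+q^\top u$, where $Q$ is symmetric positive semidefinite and $Q,q$ have $L$-bit entries. A point minimizing $f$ over $[0,2]^n$ to additive error $2^{-L}$ can be computed deterministically in $\tilde O(n^\rho L)$ bit operations.*

The five parts change as follows.

- Part 1 becomes a quadratic penalty.
- Parts 2 and 3 become one induction (Lemma 5). To make a move, we make half of it, and then make the other half while cancelling the few large errors of the first.
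- Part 4 is not needed. Each matrix comes from the input through logarithmically many updates, so the crudest forward error bound suffices.
- Part 5 is not needed. The iterate is defined implicitly and is exactly feasible.

We use no result about interior point methods or dynamic matrices. The only imported facts are the convexity of $\omega(a)$ [LR83] and the standard costs of arithmetic in Section 4.1. The regression theorems of [GPV23] are separate results and are not treated here.

**Borrowed ideas.** Lazy scaling and batched updates go back to [K84, V89]. Changing about $4^j$ coordinates every $2^j$ steps, and postponing small updates, come from [CLS19, B20, LV21]. Lemmas 4 and 7 are versions of standard primal–dual estimates [KMY89, VY96]. Using fewer bits deeper in a recursion is the idea of the fast gcd algorithm [S71]. For other uses of limited precision in linear and quadratic programming, see [GS20, NB17].

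## 2. Two reductions

**Theorem 3 implies Theorem 2.** Round $R$ up and $\varepsilon$ down to powers of two. Let $K=\lceil(1+2R\|c\|_1)/\varepsilon^2\rceil$. Substitute $x=Ru$ in
$$c^\top x+K\|A^\top x-b\|^2 .$$
Up to a constant term, this is an instance of Theorem 3 with $L=O(\ell+\log(nR/\varepsilon))$ and $2^{-L}\le\varepsilon$. Forming it costs $\tilde O(n^\omega L)$.

Let $x^*\in[0,R]^n$ be optimal for the linear program. Theorem 3 gives $\hat x\in[0,2R]^n$ with
$$c^\top\hat x+K\|A^\top\hat x-b\|^2\le c^\top x^*+\varepsilon .$$
Hence $c^\top \hat x\le\mathrm{OPT}+\varepsilon$ and $K\|A^\top\hat x-b\|^2\le 1+2R\|c\|_1\le K\varepsilon^2$. ∎

**Theorem 2 implies Theorem 1.** Some entry of $A$ has magnitude at least $1/\kappa$, so $\sigma_{\min}(A)\ge\kappa^{-2}$. The least-norm solution $x_0$ of $A^\top x=b$ therefore satisfies $\|x_0\|\le\sqrt n\,\kappa^3$.

If a feasible $x$ had all coordinates larger than $\|x_0\|$, then $x-x_0$ would be a positive vector in $\ker A^\top$, and the feasible set would be unbounded. So $r\le\sqrt n\,\kappa^3$.

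Theorem 2, applied with $\max(R,1)$, thus takes $\tilde O\big(n^\rho\log\frac{\kappa R}{\varepsilon r}\big)$ bit operations. The spare factor $\log\frac R{\varepsilon r}$ in Theorem 1 absorbs any hidden power of $\log\log (R/r)$. ∎

The rest of the paper proves Theorem 3. Increasing $L$ if necessary, assume $L\ge C_0\log(2n)$ for a large constant $C_0$. Multiply $f$ by $2^{-3L}$. Now $\|\nabla f\|\le2^{-L}$ on the box, and the required accuracy is $2^{-4L}$.

## 3. The recursion

### 3.1 Setting

Put $m=2n$. We write vectors in $\mathbb R^{2m}$ as $(x,s)$ with $x,s\in\mathbb R^m$. For such a vector, *index $i$* refers to both entries $x_i$ and $s_i$. Products, quotients, $\exp$ and $\log$ of vectors are entrywise. Let $E(x,s)=x+s$. Then $\|E\|=\sqrt2$ and $E\log(x,s)=\log(xs)$.

Define the $m$-dimensional affine space
$$F=\big\{(x,s):\ x=(u,\ 2\cdot\mathbf 1-u),\ \ s=(\lambda+\nabla f(u),\ \lambda),\ \ u,\lambda\in\mathbb R^n\big\}.$$
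Its direction space $W$ consists of the vectors $\big((u,-u),(\lambda+Qu,\lambda)\big)$. Therefore
$$x^\top s=u^\top Qu\ge0\qquad\text{for }(x,s)\in W.\tag{1}$$
If $(x,s)\in F$ is positive, then its parameter $u$ lies in the box. For any $u^*$ in the box, convexity gives
$$f(u)-f(u^*)\le(\lambda+\nabla f(u))^\top(u-u^*)+\lambda^\top(u^*-u)\le x^\top s.\tag{2}$$
So we want a positive point of $F$ whose products $x_is_i$ are all small.

Call a positive vector $(x,s)$ *balanced* if its products $x_is_i$ are within a factor $2$ of each other. Write $F/w=\{v/w:v\in F\}$, and define $W/w$ likewise.

**Lemma 4.** *If $w$ is balanced, then $\|h\|\le2\|Eh\|$ for all $h\in W/w$. Consequently $E$ maps each of $W/w$ and $F/w$ bijectively onto $\mathbb R^m$.*

*Proof.* Let $\mu_i$ be the products of $w$, and let $h=(\xi,\sigma)$. By (1), $\sum\mu_i\xi_i\sigma_i\ge0$. Hence $\sum\mu_i(\xi_i^2+\sigma_i^2)\le\sum\mu_i(\xi_i+\sigma_i)^2$, which gives the bound. Bijectivity follows because $\dim W=m$. ∎

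### 3.2 The algorithm

Let $J$ be the least positive integer with $2^J\ge2048\,J^2L\sqrt m$. Then $J=O(\log(nL))$ and $2^J=\tilde O(L\sqrt m)$. Put
$$\theta=\frac1{64J^2},\qquad \tau=\frac{\theta}{8J}=8J\theta^2 .$$

The global state is a positive point $v\in F$, which is never stored, and a stored vector $y$ with
$$\|y-\log v\|\le\theta^2.\tag{3}$$
Initially $v$ is the point with $u=\lambda=\mathbf 1$, and $y=0$. Then $\|\log v\|\le2^{1-L}$, so (3) holds when $C_0$ is large.

The procedure below tries to add $\Delta$ to $Ey\approx\log(xs)$ in $2^j$ steps. We call $j$ its *level* and $w=\exp\bar y$ its *reference*. Arguments are passed by value.

> **Walk**$(j,\bar y,\Delta)$
>
> If $j=0$ (a *leaf*):
>
> 1. Choose any $z$ with $\|z-E(v/w)-\Delta\|\le2\theta^2$.
> 2. Replace $v$ by the point $v^+\in F$ with $E(v^+/w)=z$.
> 3. Replace $y$ by any vector satisfying (3).
>
> If $j>0$:
>
> 1. Call Walk$(j-1,\bar y,\Delta/2)$. Let $\delta_1$ be the resulting change in $y$, and let $\eta_1=E\delta_1-\Delta/2$.
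> 2. Let $S$ be the set of indices at which $\delta_1$ or $\eta_1$ has an entry of magnitude greater than $\theta$.
> 3. Let $\bar y'$ equal $y$ on $S$ and $\bar y$ elsewhere. Let $\eta_S$ equal $\eta_1$ on $S$ and $0$ elsewhere.
> 4. Call Walk$(j-1,\bar y',\Delta/2-\eta_S)$.

The algorithm is the single call Walk$(J,0,-4L\cdot\mathbf 1)$.

### 3.3 Analysis

Let $\operatorname{osc}(z)=\max_iz_i-\min_iz_i$. This is a seminorm, and it is at most $2\|z\|_\infty$. A call at level $j$ and depth $k=J-j$ is *good* if, on entry, $v$ is positive, (3) holds, and

- **(G1)** $\|y-\bar y\|_\infty\le k\theta$;
- **(G2)** its *start* $Ey$ and its *goal* $Ey+\Delta$ have oscillation at most $2kJ\theta$;
- **(G3)** $\|\Delta\|\le(J+k)2^j\tau$.

The root call is good by the choice of $J$. On entry to a good call, $E\bar y$ and $E\log v$ have oscillation at most $2J^2\theta+4J\theta<\log2$. So $w$ and $v$ are both balanced.

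**Lemma 5.** *A good call at level $j$ keeps $v$ positive, and all its subcalls are good. Its total change $\delta$ in $y$ and its error $\eta=E\delta-\Delta$ satisfy*
$$\|\delta\|\le2^j\theta,\qquad\|\eta\|\le2^j\tau,\qquad\|\eta\|_\infty\le(j+1)\theta .$$
*If $j>0$, then $|S|\le4^j$.*

*Proof.* We use induction on $j$.

**Case $j=0$.** Here $\|\Delta\|\le\theta/4$, and $v^+$ exists by Lemma 4. The vector $h=(v^+-v)/w$ lies in $W/w$ and satisfies $\|Eh-\Delta\|\le2\theta^2$. By Lemma 4,
$$\|h\|\le\theta/2+4\theta^2\le2\theta/3 .$$

Let $\gamma=\bar y-\log v$, so that $\|\gamma\|_\infty\le J\theta+\theta^2\le 1/60$. Then $v^+/v=\mathbf 1+e^\gamma h$ is positive. Since $|\log(1+t)-t|\le t^2$ for $|t|\le\frac12$, entrywise we have
$$|\log(v^+/v)-h|\le\big(|e^\gamma-1|+e^{2\gamma}|h|\big)|h|\le3J\theta\,|h| .$$
Using (3) before and after the step, we get $\|\delta-h\|\le2J\theta^2+2\theta^2\le4J\theta^2$. Hence $\|\delta\|\le\theta$ and
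$$\|\eta\|\le4\sqrt2\,J\theta^2+2\theta^2\le\tau\le\theta .$$

**Case $j>0$.** Let $y_0$ be the value of $y$ on entry. The first subcall is good, because its goal is the midpoint of $Ey_0$ and $Ey_0+\Delta$. By induction,
$$\|\delta_1\|\le2^{j-1}\theta,\qquad\|\eta_1\|\le2^{j-1}\tau,\qquad\|\eta_1\|_\infty\le j\theta .$$
Thus $|S|\,\theta^2\le\|\delta_1\|^2+\|\eta_1\|^2\le4^j\theta^2$.

The second subcall is also good, at depth $k+1$:

- (G1) holds because $\bar y'=y$ on $S$, while off $S$ each entry of $y$ has moved by at most $\theta$.
- (G2) holds because its start is $(Ey_0+\Delta/2)+\eta_1$ and its goal is $(Ey_0+\Delta)+(\eta_1-\eta_S)$. Each added term has oscillation at most $2J\theta$.
- (G3) holds because $\|\Delta/2-\eta_S\|\le(J+k)2^{j-1}\tau+2^{j-1}\tau$.

Let $\delta_2$ and $\eta_2$ be its change and error. Then
$$\delta=\delta_1+\delta_2,\qquad \eta=(\eta_1-\eta_S)+\eta_2 .$$
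The two Euclidean bounds follow from the triangle inequality. Finally, $\|\eta_1-\eta_S\|_\infty\le\theta$ by the definition of $S$, so $\|\eta\|_\infty\le\theta+j\theta$. ∎

When the root call ends, $\|Ey+4L\cdot\mathbf 1\|_\infty\le(J+1)\theta$. By (3), every product of the final point $v$ is at most $2e^{-4L}$. By (2), its parameter $u$ satisfies
$$f(u)-\min_{[0,2]^n} f\le2me^{-4L}\le2^{-4L-1}.\tag{4}$$

It remains to carry out the leaves cheaply and to output $u$.

## 4. Implementation in the bit model

### 4.1 Standard arithmetic

We use the following standard costs.

- Scalar arithmetic, $\exp$ and $\log$ with $B$-bit inputs and outputs cost $\tilde O(B)$ bit operations [Br76].
- A product of matrices with $B$-bit entries costs $\tilde O(B)$ times its arithmetic cost.
- A $k\times k$ matrix $X$ with $B$-bit entries and $\|X^{-1}\|\le2^B$ can be inverted to within $2^{-B}$ in $\tilde O(k^\omega B)$ bit operations [DDH07].

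For the last item, write $X^{-1}=(X^\top X)^{-1}X^\top$ and invert $X^\top X$ by the usual block recursion. Leading blocks and Schur complements inherit the eigenvalue bounds of a positive definite matrix, so each of the $O(\log k)$ levels loses only $\tilde O(B)$ bits.

The only error analysis we need is the following.

**Forward error rule.** *Fix an expression with a bounded number of matrix sums, products and inverses. Suppose that the dimensions, the norms of the inputs, and the norms of the inverses are at most $2^\beta$. Then inputs accurate to $2^{-B-O(\beta)}$ suffice to evaluate it to within $2^{-B}$, using the operations above on $O(B+\beta)$-bit numbers.*

This follows from the identities $\tilde X\tilde Y-XY=(\tilde X-X)\tilde Y+X(\tilde Y-Y)$ and $\tilde X^{-1}-X^{-1}=\tilde X^{-1}(X-\tilde X)X^{-1}$.

### 4.2 Changing the reference

Let $w$ be balanced. By Lemma 4, the point $h\in F/w$ with $Eh=z$ is an affine function $h=Zz+p$ of $z$. The columns of $Z$ lie in $W/w$, and $EZ=I$ and $\|Z\|\le2$. We call $(Z,p)$ the *table* of $w$.

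If $w$ is the reference of a call, then on entry $v/w$ has entries in $[\frac12,2]$. So $p=(I-ZE)(v/w)$ has norm $O(\sqrt m)$.

Write $Z_U$ for the columns of $Z$ indexed by $U$.

**Lemma 6.** *Let $w,w'$ be balanced and agree outside a set $U$ of indices. Put $D=\operatorname{diag}(w/w')$ and $G=(EDZ)_{U,U}$. Then $G$ is invertible, and $\|G^{-1}\|\le3\|D^{-1}\|$. For $h$ in $F/w$ (respectively $W/w$), the vector*
$$h'=D\Big(h+Z_U\,G^{-1}\big(Eh-EDh\big)_U\Big)\tag{5}$$
*is the element of $F/w'$ (respectively $W/w'$) with $Eh'=Eh$.*

*Proof.* Let $(Z',p')$ be the table of $w'$. The columns of $DZ_U$ lie in $W/w'$. The matrix $EDZ_U$ equals $G$ in the rows of $U$ and vanishes in the other rows. By Lemma 4, $DZ_U=Z'_UG$. Applying $ED^{-1}$ and keeping the rows of $U$ gives $I=(ED^{-1}Z')_{U,U}\,G$. This proves the claims about $G$.

The vector $h'$ lies in the stated space, because the columns of $Z_U$ lie in $W/w$. On $U$ we have $Eh'=EDh+(Eh-EDh)=Eh$. Off $U$ we have $Eh'=EDh=Eh$. ∎

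In particular, applying (5) to each column turns the table of $w$ into the table of $w'$. The next lemma controls the size of $D$.

**Lemma 7.** *If $v,v'\in F$ are balanced, then*
$$\|\log(v'/v)\|_\infty\le\log(8m)+\sqrt{2/m}\;\|\log(v'/v)\| .$$

*Proof.* Write $v=(x,s)$ and $v'=(x',s')$. Let $t$ and $t'$ be the geometric means of their products. Applying (1) to $v-v'$ gives
$$x_i's_i+x_is_i'\le x^\top s+x'^\top s'\le2m(t+t').$$
Divide by $x_is_i\ge t/2$. This shows that every entry of $v'/v$ is at most $8m\max(1,t'/t)$. The same holds with $v$ and $v'$ exchanged. Finally, by Cauchy–Schwarz,
$$|\log(t'/t)|=\tfrac1m\,|\mathbf 1^\top\log(v'/v)|\le\sqrt{2/m}\;\|\log(v'/v)\|.\qquad∎$$

Put
$$\beta_j=J+2^j/\sqrt m .$$
Each leaf moves $y$ by at most $\theta$. So during a call at level $j$, the vector $\log v$ stays within Euclidean distance $2^j$ of its entry value. Also, every reference is entrywise within a factor $2$ of $v$ on entry to its call. Since $\log m=O(J)$, Lemma 7 gives the following. If $w$ is the reference of a call at level $j$, and $w'$ is the reference of any of its descendants, then in Lemma 6
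$$\|D\|,\ \|D^{-1}\|,\ \|G^{-1}\|\le2^{O(\beta_j)}.\tag{6}$$
Thus evaluating (5) loses only $O(\beta_j)$ bits of accuracy.

### 4.3 Upper levels

Let $j_0=\lfloor\frac13\log_2m\rfloor$. Each call at level $j\ge j_0$ is handed the table of its reference, accurate to $2^{-B_j}$, where
$$B_j=C(j+1)\beta_j$$
and $C$ is a large constant.

At the root, $w=\mathbf 1$. For $v\in F$, the equation $Ev=(z^1,z^2)$ reads
$$(2I+Q)u=z^1-z^2+2\cdot\mathbf 1-q,\qquad\lambda=z^2-2\cdot\mathbf 1+u .$$
Since $\|(2I+Q)^{-1}\|\le\frac12$, the root table can be computed to $\tilde O(L)$ bits of accuracy in $\tilde O(m^\omega L)$ bit operations. This is enough, because $B_J=\tilde O(L)$.

A call at level $j>j_0$ hands a rounded copy of its table to its first subcall. For the second subcall it applies (5) with $U=S$. Since $B_j-B_{j-1}\ge C\beta_j$, the forward error rule and (6) show that the result is accurate enough.

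There are $2^{J-j}=\tilde O(L\sqrt m/2^j)$ calls at level $j$. Each works with $\tilde O(\beta_j)$-bit numbers. Its cost is dominated by a matrix product with outer dimensions $O(m)$ and inner dimension at most $\min(m,4^j)$. There are two cases.

- If $4^j\ge m$, then $\beta_j=\tilde O(2^j/\sqrt m)$, and the level costs $\tilde O(Lm^\omega)$.
- Otherwise $4^j=m^a$ with $\frac23\le a\le1$. Then $\beta_j=\tilde O(1)$, and the level costs $\tilde O(Lm^{\varphi(a)})$, where $\varphi(a)=\omega(a)+\frac{1-a}2$.

The function $\varphi$ is convex and $\varphi(1)=\omega$. At $a_0=\min(\alpha,\frac23)$ we have $\varphi(a_0)=\frac52-\frac{a_0}2\le\rho$. Hence $\varphi\le\rho$ on $[a_0,1]$. There are at most $J$ upper levels, so together they cost $\tilde O(Lm^\rho)$.

### 4.4 Lower levels

A call at level $j_0$ is a *block*. All the leaves of a block use that block's table $(Z,p)$, and no further tables are formed.

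Let the block be Walk$(j_0,\bar y_0,\Delta_0)$, and put $g=2^{-j_0}\Delta_0$. Let $U$ be the union of the sets $S$ formed so far inside it. By Lemma 5,
$$|U|\le\sum_{j=1}^{j_0}2^{j_0-j}4^j\le2m^{2/3}.$$
Off $U$, the current leaf and all earlier leaves of the block have $\bar y=\bar y_0$ and $\Delta=g$.

**Choosing $z$.** At a leaf, let $\hat z$ approximate $E\exp(y-\bar y)$ to within $\theta^2/2$. By (3) and (G1),
$$\|\hat z-E(v/w)\|\le\sqrt2\,e^{1/60}\theta^2+\theta^2/2\le2\theta^2 .$$
The first leaf of the block uses $z_1=\hat z+\Delta$. For $\nu\ge2$, the $\nu$-th leaf uses
$$z_\nu=\hat z+\Delta\ \text{ on }U,\qquad z_\nu=z_{\nu-1}+\Delta\ \text{ off }U .$$
This choice is allowed, because off $U$ the previous leaf made $E(v/w)=z_{\nu-1}$ hold exactly. It also ensures that $z_\nu=z_1+(\nu-1)g$ off $U$.

**Computing $y$.** Once per block, compute $Zz_1+p$ and $Zg$. At the $\nu$-th leaf, form
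$$h=Zz_\nu+p=(Zz_1+p)+(\nu-1)Zg+Z_U\big(z_\nu-z_1-(\nu-1)g\big)_U .$$
Apply (5) to this one vector, passing from the block's reference to the leaf's reference $w$. By Lemma 6, the exact result is $v^+/w$, whose entries lie in $[\frac12,2]$.

We have $\beta_{j_0}=O(J)$ and $B_{j_0}\ge CJ$. So the forward error rule and (6) give $v^+/w$ to within $\theta^2/8$. Taking logarithms, adding $\bar y$ and rounding gives a vector $y$ satisfying (3).

**Cost.** The vectors $y,\bar y,\Delta,z$ are stored exactly with $O(J)$ bits per entry. Indeed, their entries have magnitude $O(2^J)$, we round $y$ and $\hat z$ to a fixed grid of spacing $2^{-O(J)}$, and $\Delta$ gains at most one bit per level. Bookkeeping therefore costs $\tilde O(m)$ per call.

There are $\tilde O(Lm^{1/6})$ blocks, each with set-up cost $\tilde O(m^2)$. There are $\tilde O(L\sqrt m)$ leaves, each of cost $\tilde O(m+m|U|+|U|^\omega)$. The total is
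$$\tilde O\big(L\,(m^{13/6}+m^{1/2+2\omega/3})\big)\le\tilde O(Lm^\rho),$$
since $\frac12+\frac{2\omega}3\le\omega$.

### 4.5 Output

The final point $v$ is determined exactly by the stored vectors $\bar y$ and $z$ of the last leaf. To recover it, form $Zz+p$ from the root table, apply (5) with $U=\{1,\dots,m\}$, and multiply by $\exp\bar y$.

By (6), this loses $O(\beta_J)=\tilde O(L)$ bits. Recomputing the root table with that many extra bits, we obtain $u$ to within $2^{-4L}$ in $\tilde O(m^\omega L)$ bit operations. Clip the result to the box.

Since $\|\nabla f\|\le2^{-L}$ on the box, (4) shows that the output is within $2^{-4L}$ of optimal. The total cost is $\tilde O(n^\rho L)$. This proves Theorem 3, and with it Theorems 2 and 1. ∎
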